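\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\xF}{\mathbf{F}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\idl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Fr}{Fr}

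\begin{document}

\title[An interpolation group of cardinality $\aleph_1$]
{A $K_0$-avoiding interpolation group\\ of cardinality $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a torsion-free interpolation group with order-unit, of
cardinality~$\aleph_1$, whose positive cone is not the dimension monoid of
any lattice, and which is not the ordered $K_0$ of any von~Neumann regular
ring. This lowers Wehrung's bound~$\aleph_2$ for the size of a refinement
monoid outside the range of the $\Dim$ functor, and it answers in the
negative his question whether all conical refinement monoids with at
most~$\aleph_1$ elements are dimension monoids of modular lattices. More
generally, a counterexample of every uncountable cardinality exists in each
quasivariety of partially ordered abelian groups that contains a perforated
directed interpolation group. So the unperforation hypothesis in the
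$\aleph_1$ representation theorem of Goodearl and Handelman cannot be relaxed
to any set of quasi-identities that admits further directed interpolation
groups.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{dimension function} on a lattice $L$ assigns to each pair $x\leq y$
in $L$ an element $d(x,y)$ of a commutative monoid, in such a way that
\begin{itemize}
\item[(D0)] $d(x,x)=0$;
\item[(D1)] $d(x,z)=d(x,y)+d(y,z)$ whenever $x\leq y\leq z$;
\item[(D2)] $d(x\wedge y,x)=d(y,x\vee y)$.
\end{itemize}
The target of the universal dimension function on $L$ is Wehrung's
\emph{dimension monoid} $\Dim L$, see \cite{WDim}. We write $K_0(L)$ for its
Grothendieck group, preordered by the image of $\Dim L$. For a von~Neumann
regular ring $R$, the monoid $V(R)$ of isomorphism classes of finitely
generated projective modules is the dimension monoid of a complemented
modular lattice. Hence a monoid, or an ordered group, that comes from no
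lattice comes from no regular ring either.

Wehrung asked in \cite[Problem~4]{WDim} whether all conical refinement
monoids are dimension monoids of lattices. He gave a negative answer in
\cite{WIndex}: in each cardinality from $\aleph_2$ on, there is a dimension
group with an order-unit of index~$2$ whose positive cone is not a
V-homomorphic image of any $\Dim L$. For regular rings he had earlier found a
dimension group counterexample of cardinality $\aleph_2$, see \cite{NonMeas}.
Further monoids outside the range of $\Dim$ are supplied by his solution of
the Congruence Lattice Problem \cite{WCLP}, which R\r{u}\v{z}i\v{c}ka
\cite{Ruz} brought down to cardinality~$\aleph_2$.

All these examples have at least $\aleph_2$ elements, and below that bound
there are strong positive results. Goodearl and Handelman
\cite[Theorem~1.5]{GoHa} proved that every dimension group with order-unit
and with at most $\aleph_1$ elements is $K_0$ of a locally matricial algebra.
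Regular rings also realize all finitely generated conical refinement monoids
\cite{ABP} and a large class of countable primely generated ones
\cite{ABCPV}. The problem that closes \cite{WIndex} asks whether every
conical refinement monoid with at most~$\aleph_1$ elements is the dimension
monoid of a modular lattice. The corresponding question about regular rings,
in cardinality $\aleph_1$, is recorded in Ara's survey \cite[Section~1]{Ara}.
We show that representability fails at $\aleph_1$, for arbitrary lattices and
for cancellative monoids, as soon as any perforation at all is allowed.

\begin{mainthm}
Let $H$ be a directed interpolation group that is not a dimension group, and
let $\kappa\geq\aleph_1$ be a cardinal. Then there is an interpolation
group~$G$ with order-unit, of cardinality~$\kappa$, which satisfies all
quasi-identities of~$H$ and is not isomorphic to $K_0(L)$ for any
lattice~$L$. In particular, $G^+$ is not isomorphic to $\Dim L$ for any
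lattice~$L$, and $G$ is not isomorphic to $K_0(R)$ for any von~Neumann
regular ring~$R$.
\end{mainthm}

The terminology is recalled in Section~\ref{S:Basic}, and a slightly stronger
statement is given in Theorem~\ref{T:Main}. For a suitable $H$, the group $G$
is torsion-free, and $mx\geq0$ implies $2x\geq0$ for every $x\in G$ and every
positive integer $m$ (Corollary~\ref{C:TorsFree}). Together with the results
of \cite{GoHa,NonMeas,WIndex}, the main theorem decides, for every
quasivariety containing $\ZZ$ and every uncountable~$\kappa$, whether all its
interpolation groups with order-unit and at most $\kappa$ elements can be
represented (Corollary~\ref{C:Class}).

Three features of the example of \cite{WIndex} are absent from ours, and none
of them can be had in cardinality $\aleph_1$. The group cannot be
unperforated, by the theorem of Goodearl and Handelman. It cannot have an
order-unit of finite index, since it would then be a dimension group
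\cite[Corollary~3.12 and Proposition~3.13]{WDim}. Finally, isomorphism cannot
be weakened to V-homomorphic image: by Dobbertin's theorem on measures
\cite{Dobb}, a conical refinement monoid with order-unit and at
most~$\aleph_1$ elements is a V-homomorphic image of the dimension monoid of a
Boolean algebra. Our argument needs uncountably many generators, and it says
nothing about countable monoids.

We borrow two ideas from \cite{WIndex}. The group is obtained by adjoining
interpolants freely within a quasivariety, and homomorphisms to the groups
$\ZZ^n$ are used to find lattice elements of prescribed dimension. The
symmetry of $\ZZ^2$, which we use in Lemma~\ref{L:El}, is also exploited in
\cite{WLift}, and the general plan of turning an obstruction for a diagram
into an obstruction for one large object is that of \cite{GiWe}. The
obstruction itself is different from the one in \cite{WIndex}, which involves
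three independent indices and Kuratowski's free set theorem. We use only the
$\Delta$-system lemma, but we use it repeatedly, through the closure operator
of Section~\ref{S:Open}. In Section~\ref{S:Frames} this shows that, in
suitable quotients of any representing lattice, an equation $pa+c=pb$ is
witnessed by two direct decompositions of one interval, although the lattice
need not be complemented. A refinement property for \emph{homomorphisms}
between interpolation groups follows. In Section~\ref{S:Perf} we prove that
perforation always destroys that property.

\section{Basic concepts}\label{S:Basic}

By an \emph{ordered group} we mean a partially ordered abelian group; our
reference is \cite{Gpoag}. We write $\Hom(G,H)$ for the set of positive
homomorphisms from $G$ to~$H$. Products are ordered componentwise unless we
say otherwise. An ordered group $G$ is an \emph{interpolation group} if
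$a,a'\leq b,b'$ implies $a,a'\leq c\leq b,b'$ for some $c\in G$. This is
equivalent to the Riesz decomposition property, and also to $G^+$ being a
refinement monoid \cite[Proposition~2.1]{Gpoag}. The group is \emph{directed}
if $G=G^+-G^+$, and \emph{unperforated} if $mx\geq0$ implies $x\geq0$ for all
positive integers $m$. A \emph{dimension group} is an interpolation group
with both of these properties.

An \emph{ideal} is a directed convex subgroup. Ideals of interpolation
groups, and quotients by them, are interpolation groups. For $a$, $b\in G^+$
we write $a\propto b$ if $a\leq nb$ for some positive integer $n$. The ideal
$\idl{b}$ generated by $b$ consists of all $x$ with $-nb\leq x\leq nb$ for
some $n$, and $b$ is an \emph{order-unit} if $\idl{b}=G$. The following fact
is contained in \cite[Lemma~1.9]{WInj}.

\begin{lemma}\label{L:Sort}
Let $a$ and $c$ be positive elements of an interpolation group, with
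$a\leq nc$. Then there are $c_0,\dots,c_n\geq0$ such that $c=\sum_kc_k$ and
$a=\sum_kkc_k$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. If $n>0$, write $a=a'+a''$ with
$0\leq a'\leq(n-1)c$ and $0\leq a''\leq c$. By induction,
$c=\sum_{k<n}c'_k$ and $a'=\sum_{k<n}kc'_k$ with all $c'_k\geq0$. Write
$a''=\sum_{k<n}r_k$ with $0\leq r_k\leq c'_k$, and put
$c_k=c'_k-r_k+r_{k-1}$, undefined terms being zero.
\end{proof}

A \emph{quasi-identity} is a sentence of the form
\[
 (\forall x_1,\dots,x_n)
 \bigl((s_1\geq0\ \&\ \cdots\ \&\ s_k\geq0)\Longrightarrow s\geq0\bigr),
\]
where $s$ and the $s_i$ are linear forms in $x_1,\dots,x_n$ with integer
coefficients. Since an equation amounts to two inequalities,
torsion-freeness can be expressed by quasi-identities. A \emph{quasivariety}
is the class $\cQ$ of all ordered groups satisfying some set of
quasi-identities. It is closed under products and under subgroups with the
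induced order. A member of $\cQ$ can be presented by any set of generators
and any set of linear inequalities between them \cite[Section~V.11]{Malc}. By
compactness, every inequality valid in the presented group follows, in $\cQ$,
from finitely many of the defining ones.

\begin{lemma}\label{L:Farkas}
A quasivariety containing $\ZZ$ contains every unperforated ordered group,
and in particular every totally ordered one.
\end{lemma}

\begin{proof}
If the quasi-identity above holds in $\ZZ$, then it holds in $\QQ$. By
Farkas' lemma, some positive multiple of $s$ is then a combination of the
$s_i$ with nonnegative integer coefficients.
\end{proof}

For an ordered group $H$, an \emph{$H$-valued} dimension function is one with
values in the monoid $H^+$.

\begin{definition}\label{D:WRep}
An ordered group $G$ is \emph{weakly representable} if there are a
lattice~$L$ and a $G$-valued dimension function $d$ on $L$ such that
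\begin{itemize}
\item[(R1)] the values of $d$ generate the monoid $G^+$;
\item[(R2)] every $\ZZ$-valued dimension function on $L$ has the form
$\lambda\circ d$ for some $\lambda\in\Hom(G,\ZZ)$.
\end{itemize}
\end{definition}

All rings in this paper are unital.

\begin{lemma}\label{L:WRep}
Let $G$ be a directed ordered group. If $G\cong K_0(L)$ or $G^+\cong\Dim L$
for a lattice $L$, or if $G\cong K_0(R)$ for a von~Neumann regular ring $R$,
then $G$ is weakly representable.
\end{lemma}

\begin{proof}
If $G\cong K_0(L)$, the canonical dimension function satisfies (R1) by the
definition of the preordering, and (R2) by the universal properties of
$\Dim L$ and of the Grothendieck group. If $G^+\cong\Dim L$, then
$G\cong K_0(L)$. Finally,
\begin{equation}\label{Eq:VR}
 V(R)\cong\Dim\mathcal{L}(M_2(R)),
\end{equation}
where $\mathcal{L}(M_2(R))$ is the complemented modular lattice of principal
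right ideals of $M_2(R)$; see \cite[Proposition~10.31]{WDim} and
\cite[Lemma~1.4]{WIndex}. So the third case also reduces to the first.
\end{proof}

A dimension function $d$ is \emph{faithful} if $d(x,y)=0$ implies $x=y$. The
next lemma is classical for real values, see \cite[Chapter~X]{Birk}.

\begin{lemma}\label{L:Quot}
Let $d$ be an $H$-valued dimension function on a lattice $L$, where~$H$ is an
ordered group. Then $\theta=\setm{(x,y)}{d(x\wedge y,x\vee y)=0}$ is a
congruence of $L$, the function $d$ induces a faithful dimension function on
$L/\theta$, and $L/\theta$ is modular.
\end{lemma}

\begin{proof}
For $x\leq y$ and any $z$, conditions (D1) and (D2) give
\begin{equation}\label{Eq:Contract}
\begin{aligned}
 d(x\vee z,y\vee z)&=d(y\wedge(x\vee z),y)\leq d(x,y),\\
 d(x\wedge z,y\wedge z)&=d(x,x\vee(y\wedge z))\leq d(x,y).
\end{aligned}
\end{equation}
So on comparable pairs $\theta$ is transitive and is preserved by joins and
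meets with a fixed element. It is therefore a congruence, by the
Gr\"atzer--Schmidt criterion \cite[Section~I.3]{GLT}. If $x\leq y$ and
$x'\leq y'$, with $(x,x'),(y,y')\in\theta$, then
$d(x,y)=d(x\wedge x',y\vee y')=d(x',y')$. Hence $d$ induces a dimension
function on $L/\theta$, which is clearly faithful. If $x\leq y$ in $L/\theta$
have the same meet and the same join with some~$z$, then
$d(x\wedge z,x)=d(z,x\vee z)=d(x\wedge z,y)$, whence $d(x,y)=0$ and $x=y$.
This proves modularity.
\end{proof}

In a modular lattice, the \emph{transpositions} $z\mapsto z\vee y$ and
$z\mapsto z\wedge x$ are mutually inverse isomorphisms between the intervals
$[x\wedge y,x]$ and $[y,x\vee y]$. A composite of transpositions is a
\emph{projectivity}. By (D2) and modularity, projectivities preserve the
dimension of every subinterval. By a \emph{translation} of a lattice we mean
a finite composite of self-maps of the forms $z\mapsto z\vee w$ and
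$z\mapsto z\wedge w$. Every projectivity is the restriction of a translation.

\begin{lemma}\label{L:Faith}
Let $d$ be a faithful $H$-valued dimension function on a lattice $L$, where
$H$ is an ordered group. Fix $u\in L$ and put $|x|=d(u,x)$ for $x\geq u$.
\begin{enumerate}
\item[(i)] If $\varphi$ is a translation, $x\leq y$, and
$d(\varphi(x),\varphi(y))=d(x,y)$, then $\varphi$ restricts to a projectivity
from $[x,y]$ onto $[\varphi(x),\varphi(y)]$.
\item[(ii)] $|x|+|y|=|x\wedge y|+|x\vee y|$ for all $x$, $y\geq u$.
\item[(iii)] Let $z_0,\dots,z_n\geq u$ satisfy
$|\bigvee_iz_i|=\sum_i|z_i|$, and let $x_i$, $y_i\in[u,z_i]$. Then
\[
 \Bigl|\bigvee_ix_i\Bigr|=\sum_i|x_i|\quad\text{and}\quad
 \Bigl|\bigvee_ix_i\wedge\bigvee_iy_i\Bigr|=\sum_i|x_i\wedge y_i|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice is modular by Lemma~\ref{L:Quot}.

(i) By \eqref{Eq:Contract}, the dimension of the interval is preserved by
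each factor of $\varphi$ in turn, so it is enough to consider one factor. If
$\varphi(z)=z\vee w$, then equality in \eqref{Eq:Contract} means that
$y\wedge(x\vee w)=x$. Thus $\varphi$ agrees on $[x,y]$ with the transposition
$z\mapsto z\vee(x\vee w)$. The other case is dual.

(ii) This is a restatement of (D2).

(iii) By (ii),
\[
 \sum_i|x_i|-\Bigl|\bigvee_ix_i\Bigr|
 =\sum_{i\geq1}\bigl|(x_0\vee\dots\vee x_{i-1})\wedge x_i\bigr|.
\]
The right hand side belongs to $H^+$, increases with the $x_i$, and vanishes
when $x_i=z_i$ for all $i$. This gives the first equation. For the second,
apply the first to the three families $(x_i)$, $(y_i)$, $(x_i\vee y_i)$, and
use (ii).
\end{proof}

The only set theory we need is the $\Delta$-system lemma, see
\cite[Theorem~9.18]{Jech}.

\begin{lemma}\label{L:Delta}
For every family $(S_\alpha\mid\alpha<\omega_1)$ of finite sets, there are an
uncountable $A\subseteq\omega_1$ and a finite set $R$ such that
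$S_\alpha\cap S_\beta=R$ for all distinct $\alpha$, $\beta\in A$.
\end{lemma}

\section{The groups $\xF_{\cQ}(\kappa)$}\label{S:Free}

In Sections \ref{S:Free}--\ref{S:Perf} we fix an uncountable cardinal
$\kappa$ and a quasivariety $\cQ$ containing~$\ZZ$. The interpolation groups
that belong to $\cQ$ will be called \emph{test groups}. They include the
groups $\ZZ^n$, and every product of test groups is a test group.

We define sets of symbols $\Omega_0\subseteq\Omega_1\subseteq\cdots$. Each
symbol $\xi$ comes with a finite set $P(\xi)$ of earlier symbols and a finite
set $\Sigma(\xi)$ of inequalities. A set $Y$ of symbols is \emph{closed} if
$P(\xi)\subseteq Y$ for all $\xi\in Y$, and we put
$\Sigma[Y]=\bigcup_{\xi\in Y}\Sigma(\xi)$.

Let $\Omega_0=\set{\be}$, with $P(\be)=\varnothing$ and
$\Sigma(\be)=\set{0\leq\be}$. Suppose that $\Omega_n$ is defined. An
\emph{interpolation problem} over $\Omega_n$ is a tuple $(S,s,s',t,t')$,
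where $S$ is a finite closed subset of $\Omega_n$ and $s$, $s'$, $t$, $t'$
are formal integer combinations of elements of~$S$, such that the
inequalities $s,s'\leq t,t'$ follow in $\cQ$ from $\Sigma[S]$. We obtain
$\Omega_{n+1}$ by adding to $\Omega_n$, for each such problem, $\kappa$ new
symbols $\xi$, with
\[
 P(\xi)=S\quad\text{and}\quad
 \Sigma(\xi)=\set{s\leq\xi,\ s'\leq\xi,\ \xi\leq t,\ \xi\leq t'}.
\]
We say that these symbols are \emph{attached} to the problem. Put
$\Omega=\bigcup_n\Omega_n$.

Any union of closed sets is closed, and each $P(\xi)\cup\set{\xi}$ is finite
and closed. So every finite (resp., countable) subset of $\Omega$ lies in a
finite (resp., countable) closed set. If $Y$ is closed, then only symbols
from $Y$ occur in $\Sigma[Y]$.

\begin{definition}
We denote by $\xF_{\cQ}(\kappa)$, or simply by $\xF$, the member of $\cQ$
presented by the generators $\Omega$ and the inequalities $\Sigma[\Omega]$.
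\end{definition}

For $H\in\cQ$, we identify $\Hom(\xF,H)$ with the set of all maps
$\Omega\to H$ that satisfy $\Sigma[\Omega]$.

\begin{lemma}\label{L:Ext}
Let $H$ be a test group and let $Y\subseteq\Omega$ be closed. Then every map
$Y\to H$ that satisfies $\Sigma[Y]$ extends to a member of $\Hom(\xF,H)$.
\end{lemma}

\begin{proof}
If $\be\notin Y$, send $\be$ to $0$. Suppose that the map has been extended
to $Y\cup\Omega_n$ so as to satisfy $\Sigma[Y\cup\Omega_n]$. Let
$\xi\in\Omega_{n+1}\setminus(Y\cup\Omega_n)$ be attached to $(S,s,s',t,t')$.
Since $\Sigma[S]$ is satisfied and $H\in\cQ$, the values of $s$ and $s'$ lie
below those of $t$ and $t'$. Send $\xi$ to any interpolant of these values.
\end{proof}

\begin{lemma}\label{L:FBasic}
$\xF$ is an interpolation group with order-unit $\be$, and $|\xF|=\kappa$.
\end{lemma}

\begin{proof}
Inequalities $s,s'\leq t,t'$ that hold in $\xF$ follow from $\Sigma[S]$ for
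some finite closed set $S$ containing all the symbols involved. Any symbol
attached to $(S,s,s',t,t')$ is an interpolant. By induction on $n$, all
elements of $\Omega_n$ lie in $\idl{\be}$, so $\be$ is an order-unit.

Clearly $|\xF|\leq|\Omega|=\kappa$. Let $\xi$ and $\eta$ be distinct symbols
attached to $(\set{\be},0,0,\be,\be)$. By Lemma~\ref{L:Ext}, some member of
$\Hom(\xF,\ZZ)$ sends $\be$ and $\xi$ to $1$ and $\eta$ to $0$. Hence
$|\xF|\geq\kappa$.
\end{proof}

\begin{lemma}\label{L:Rich}
Let $H$ be a test group, let $\sigma\in\Hom(\xF,H)$, and let
$C\subseteq\Omega$ be countable. Let $\bg$, $\bg'\in\xF^+$ and $c\in H$
satisfy $0\leq c\leq\sigma(\bg),\sigma(\bg')$. Then there are
$\pi\in\Hom(\xF,H)$, agreeing with $\sigma$ on $C\cup\set{\bg,\bg'}$, and
$\bc\in\xF$, such that $0\leq\bc\leq\bg,\bg'$ and $\pi(\bc)=c$.
\end{lemma}

\begin{proof}
There is an interpolation problem $(S,0,0,t,t')$ in which $t$ and $t'$
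represent $\bg$ and~$\bg'$. We may assume that $C$ is closed and contains
$S$. As $\kappa$ is uncountable, some symbol $\xi\notin C$ is attached to
this problem. The set $C\cup\set{\xi}$ is closed, and the map that agrees
with $\sigma$ on $C$ and sends $\xi$ to $c$ satisfies
$\Sigma[C\cup\set{\xi}]$. Extend it by Lemma~\ref{L:Ext}, and take $\bc=\xi$.
\end{proof}

\section{Open sets of homomorphisms on $\xF$}\label{S:Open}

For a test group $H$, we give $\Hom(\xF,H)$ the topology induced by the
product $H^\Omega$ of discrete spaces. Thus $U$ is open if for each
$\pi\in U$ there is a finite $S\subseteq\Omega$ such that every member of
$\Hom(\xF,H)$ agreeing with $\pi$ on $S$ lies in $U$. All sets of the form
$\setm{\pi}{\pi(\bg)=c}$ are open. For $U\subseteq\Hom(\xF,H)$, we put
\[
 U^*=\setm{\sigma\in\Hom(\xF,H)}{\text{on each countable subset of }\Omega,\
 \sigma\text{ agrees with some }\pi\in U}.
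\]
Observe that $U^*$ is nonempty only if $U$ is nonempty.

\begin{lemma}\label{L:Star}
Let $H$ and $N$ be test groups and let $U$, $V\subseteq\Hom(\xF,H)$.
\begin{enumerate}
\item[(i)] $U\subseteq U^*=U^{**}$ and $(U\cup V)^*=U^*\cup V^*$.
\item[(ii)] If $U$ is open, then $U\cap V^*\subseteq(U\cap V)^*$.
\item[(iii)] Let $f\in\Hom(H,N)$ and $W\subseteq\Hom(\xF,N)$. If $f\pi\in W$
for all $\pi\in U$, then $f\sigma\in W^*$ for all $\sigma\in U^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If countable sets $C$ and $C'$ witness that $\sigma\notin U^*$ and
$\sigma\notin V^*$, then $C\cup C'$ witnesses that
$\sigma\notin(U\cup V)^*$. For (ii), let $\sigma\in U\cap V^*$, and add to
the given countable set a finite set on which agreement with $\sigma$ ensures
membership in $U$. The remaining assertions are immediate from the
definition.
\end{proof}

The next lemma is what allows approximations of this kind to be combined.

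\begin{lemma}\label{L:Open}
Let $H$ be a test group. If $U\subseteq\Hom(\xF,H)$ is open, then so
is~$U^*$.
\end{lemma}

\begin{proof}
Let $\sigma\in U^*$. By recursion on $\alpha<\omega_1$, choose
$\pi_\alpha\in U$ agreeing with $\sigma$ on $\bigcup_{\beta<\alpha}S_\beta$,
and then a finite closed set $S_\alpha$ such that every member of
$\Hom(\xF,H)$ agreeing with $\pi_\alpha$ on $S_\alpha$ lies in $U$. Take $A$
and $R$ as in Lemma~\ref{L:Delta}, and put $A'=A\setminus\set{\min A}$. Since
$R\subseteq S_{\min A}$, each $\pi_\alpha$ with $\alpha\in A'$ agrees with
$\sigma$ on $R$.

We show that every $\tau\in\Hom(\xF,H)$ agreeing with $\sigma$ on $R$ belongs
to $U^*$. Let $C$ be a countable closed set. The sets $S_\alpha\setminus R$,
for $\alpha\in A'$, are pairwise disjoint, so $S_\alpha\cap C\subseteq R$ for
some $\alpha\in A'$. Therefore $\tau|_C\cup\pi_\alpha|_{S_\alpha}$ is a
well-defined map on the closed set $C\cup S_\alpha$, and it satisfies
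$\Sigma[C]\cup\Sigma[S_\alpha]$. Any extension given by Lemma~\ref{L:Ext}
lies in $U$ and agrees with $\tau$ on $C$.
\end{proof}

\begin{corollary}\label{C:Meet}
Let $H$ be a test group. If $U_1,\dots,U_n\subseteq\Hom(\xF,H)$ are open,
then $U_1^*\cap\dots\cap U_n^*=(U_1\cap\dots\cap U_n)^*$.
\end{corollary}

\begin{proof}
It suffices to treat two open sets $U$ and $V$. By Lemmas~\ref{L:Open}
and~\ref{L:Star},
\[
 U^*\cap V^*\subseteq(U^*\cap V)^*\subseteq(U\cap V)^{**}=(U\cap V)^*.
\]
The converse containment is trivial.
\end{proof}

\section{Frames and invariant elements}\label{S:Frames}

Throughout this section we assume that $\xF$ is weakly representable, and we
fix $L$ and $d$ as in Definition~\ref{D:WRep}. We also fix a positive
integer~$p$.

By Lemma~\ref{L:Ext}, there is $\rho\in\Hom(\xF,\ZZ)$ with $\rho(\be)=1$. By
(R1), there are $u<v$ in $L$ with $\rho d(u,v)=1$. We keep $\rho$, $u$, and
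$v$ fixed. For a test group $H$ and $c\in H^+$, define
$\rho_c\in\Hom(\xF,H)$ by $\rho_c(\bg)=\rho(\bg)c$. Then $f\rho_c=\rho_{f(c)}$
for every positive homomorphism $f$ from $H$ to a test group.

For $\pi\in\Hom(\xF,H)$, let $\equiv_\pi$ be the congruence that
Lemma~\ref{L:Quot} associates with the dimension function $\pi d$. We denote
by $L_\pi$ the quotient lattice and by $x^\pi$ the class of $x\in L$, and we
put
\[
 |x|_\pi=\pi d(u,x),\quad\text{for }x\in[u,v].
\]
We shall constantly use the following observation. For fixed elements of $L$,
each condition of the form $x\equiv_\pi y$ or $|x|_\pi=c$ defines an open set
of homomorphisms $\pi$. If $f$ is a positive homomorphism from $H$ to a test
group, these conditions imply $x\equiv_{f\pi}y$ and $|x|_{f\pi}=f(c)$,
respectively. For instance, the set
\[
 \El(a)=\setm{\pi\in\Hom(\xF,H)}{|x|_\pi=a\text{ for some }x\in[u,v]}
\]
is open for every $a\in H^+$, and $\pi\in\El(a)$ implies $f\pi\in\El(f(a))$.

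\begin{lemma}\label{L:Count}
Let $\pi\in\Hom(\xF,\ZZ^n)$.
\begin{enumerate}
\item[(i)] There is $\lambda\in\Hom(\xF,\ZZ)$ such that $\lambda d(x,y)$ is
the length of $[x^\pi,y^\pi]$ whenever $x\leq y$. For $\bg\in\xF^+$, we have
$\lambda(\bg)=0$ if and only if $\pi(\bg)=0$.
\item[(ii)] Let $\mathfrak{p}$ be a projectivity class of prime intervals of
$L_\pi$. There is $\mu\in\Hom(\xF,\ZZ)$ such that $\mu d(x,y)$ is the number
of steps belonging to $\mathfrak{p}$ in any maximal chain of $[x^\pi,y^\pi]$.
The homomorphism $\lambda-\mu$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The modular lattice $L_\pi$ carries a faithful $\ZZ^n$-valued dimension
function, so its intervals have finite length. By the Jordan--H\"older
theorem for modular lattices, the steps of any two maximal chains of an
interval can be matched in projective pairs. Hence the two counts are well
defined. They are dimension functions on $L_\pi$, and thus on $L$, so (R2)
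provides $\lambda$ and $\mu$. On the values of $d$, we have $\mu\leq\lambda$,
and $\lambda$ vanishes exactly where $\pi$ does. By (R1), both facts extend
to~$\xF^+$.
\end{proof}

\begin{lemma}\label{L:El}
Let $H$ be a test group and let $a$, $b\in H^+$. Then $\rho_{a+b}\in\El(a)^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Star}(iii), we may assume that $H=\ZZ^2$, $a=(1,0)$, and
$b=(0,1)$. Put $\sigma=\rho_{(1,1)}$ and $\bg=d(u,v)$, and let
$C\subseteq\Omega$ be countable. Lemma~\ref{L:Rich} gives $\pi$, agreeing
with $\sigma$ on $C\cup\set{\bg}$, and $\bc$ with $0\leq\bc\leq\bg$ and
$\pi(\bc)=a$. Then $\pi(\bg-\bc)=b$. With $\lambda$ as in
Lemma~\ref{L:Count}, we get
$\lambda(\bg)=\lambda(\bc)+\lambda(\bg-\bc)\geq2$. So there is $x\in[u,v]$
with $u^\pi<x^\pi<v^\pi$, and necessarily $|x|_\pi\in\set{a,b}$.

This proves that $\sigma\in(\El(a)\cup\El(b))^*=\El(a)^*\cup\El(b)^*$. The
automorphism $f$ of $\ZZ^2$ that exchanges the coordinates satisfies
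$f\sigma=\sigma$ and $f(b)=a$. By Lemma~\ref{L:Star}(iii), it follows that
$\sigma\in\El(a)^*$ in either case.
\end{proof}

\begin{definition}\label{D:Frame}
Let $H$ be a test group, let $\pi\in\Hom(\xF,H)$, and let $a$, $c\in H^+$. A
\emph{$\pi$-frame of type $(a,c)$} is a system $Z$ of elements
$z_0,z_1,\dots,z_p\in[u,v]$ and translations $\varphi_1,\dots,\varphi_p$ of
$L$ such that
\begin{itemize}
\item[(F1)] $|v|_\pi=pa+c$, $|z_0|_\pi=c$, and $|z_i|_\pi=a$ for
$1\leq i\leq p$;
\item[(F2)] $z_0\vee z_1\vee\dots\vee z_p\equiv_\pi v$;
\item[(F3)] $\varphi_i(u)\equiv_\pi u$ and $\varphi_i(z_1)\equiv_\pi z_i$ for
$1\leq i\leq p$.
\end{itemize}
An element $x\in[u,v]$ is \emph{$\pi$-invariant under $Z$} if
\[
 x\equiv_\pi\bigvee_{i=0}^p(x\wedge z_i)\quad\text{and}\quad
 \varphi_i(x\wedge z_1)\equiv_\pi x\wedge z_i\ \text{ for }1\leq i\leq p.
\]
We denote by $\Fr(a,c)$ the open set of all $\pi\in\Hom(\xF,H)$ for which a
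$\pi$-frame of type $(a,c)$ exists.
\end{definition}

By (F1) and (F2), Lemma~\ref{L:Faith}(iii) applies to the elements $z_i^\pi$
of $L_\pi$. By (F1), (F3), and Lemma~\ref{L:Faith}(i), each $\varphi_i$
induces a projectivity from $[u^\pi,z_1^\pi]$ onto $[u^\pi,z_i^\pi]$.

\begin{lemma}\label{L:Fr}
Let $H$ be a test group and let $a$, $c\in H^+$. Then
$\rho_{pa+c}\in\Fr(a,c)^*$.
\end{lemma}

\begin{proof}
Again we may assume that $H=\ZZ^2$, $a=(1,0)$, and $c=(0,1)$. Let $W$ be the
set of all $\pi\in\Hom(\xF,\ZZ^2)$ for which some $z_0,\dots,z_p\in[u,v]$
satisfy (F1) and (F2). By Lemma~\ref{L:Star}(i), it suffices to prove that
$\rho_{pa+c}\in W^*$ and $W\subseteq\Fr(a,c)^*$.

Let $\eps_0,\dots,\eps_p$ be the canonical basis of $\ZZ^{p+1}$, with
sum~$\eps$, and put
\[
 U=\setm{\pi\in\Hom(\xF,\ZZ^{p+1})}{|v|_\pi=\eps}
 \cap\El(\eps_0)\cap\dots\cap\El(\eps_p).
\]
By Lemma~\ref{L:El} and Corollary~\ref{C:Meet}, $\rho_\eps\in U^*$. Let
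$\pi\in U$, and choose $z_i\in[u,v]$ with $|z_i|_\pi=\eps_i$. Then
$|\bigvee_iz_i|_\pi$ lies above every $\eps_i$ and below $\eps$, so it
equals~$\eps$, and $\bigvee_iz_i\equiv_\pi v$. Hence $f\pi\in W$, where
$f\colon\ZZ^{p+1}\to\ZZ^2$ sends $\eps_0$ to $c$ and the other~$\eps_i$
to~$a$. It follows that $\rho_{pa+c}=f\rho_\eps\in W^*$.

Now let $\sigma\in W$, with witnesses $z_0,\dots,z_p$. The set $V_0$ of all
$\pi$ for which these same elements satisfy (F1) and (F2) is an open
neighborhood of~$\sigma$. For $1\leq i\leq p$, let $V_i$ be the open set of
all $\pi$ for which some translation $\varphi$ satisfies
$\varphi(u)\equiv_\pi u$ and $\varphi(z_1)\equiv_\pi z_i$. Then
$V_0\cap\dots\cap V_p\subseteq\Fr(a,c)$. By Corollary~\ref{C:Meet}, it
remains to see that $\sigma\in V_i^*$ for $1\leq i\leq p$.

Let $C\subseteq\Omega$ be countable, and put $\bg=d(u,z_1)$ and
$\bg'=d(u,z_i)$. Lemma~\ref{L:Rich} gives $\pi$, agreeing with $\sigma$ on
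$C$, and $\bc$ with $0\leq\bc\leq\bg,\bg'$ and
$\pi(\bc)=\pi(\bg)=\pi(\bg')=(1,0)$. The intervals $[u^\pi,z_1^\pi]$ and
$[u^\pi,z_i^\pi]$ are prime. Let $\mathfrak{p}$ be the projectivity class of
the first one, and take $\lambda$ and $\mu$ as in Lemma~\ref{L:Count}. The
positive homomorphism $\lambda-\mu$ vanishes at $\bg$, and hence at $\bc$.
Therefore
\[
 \mu(\bg')\geq\mu(\bc)=\lambda(\bc)>0,
\]
which means that $[u^\pi,z_i^\pi]\in\mathfrak{p}$. A projectivity from
$[u^\pi,z_1^\pi]$ onto $[u^\pi,z_i^\pi]$ is induced by a translation of $L$,
so $\pi\in V_i$.
\end{proof}

The next two lemmas produce invariant elements and compute the dimension of
the meet of two of them.

\begin{lemma}\label{L:Central}
Let $H$ be a test group, let $\sigma\in\Hom(\xF,H\times H)$, and let $Z$ be a
$\sigma$-frame of type $((a,a),(c,c))$. If $x\in[u,v]$ and
$|x|_\sigma=(pa+c,0)$, then $x$ is $\sigma$-invariant under $Z$. Moreover,
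$|x\wedge z_1|_\sigma=(a,0)$ and $|x\wedge z_0|_\sigma=(c,0)$.
\end{lemma}

\begin{proof}
We compute in $L_\sigma$ and drop $\sigma$ from the notation. Let $z\in[u,v]$
with $|z|=(r,s)$. The second coordinate of $|x\wedge z|$ is zero. As
$x\leq x\vee z\leq v$, the first coordinate of $|x\vee z|$ equals that of
$|x|$. By Lemma~\ref{L:Faith}(ii), we obtain
\begin{equation}\label{Eq:Central}
 |x\wedge z|=(r,0).
\end{equation}
This gives the values of all $|x\wedge z_i|$. By Lemma~\ref{L:Faith}(iii),
$|\bigvee_i(x\wedge z_i)|=(pa+c,0)=|x|$, so $\bigvee_i(x\wedge z_i)=x$. For
$1\leq i\leq p$, the element $y=\varphi_i(x\wedge z_1)$ lies in $[u,z_i]$ and
$|y|=(a,0)$. By \eqref{Eq:Central}, $|x\wedge y|=|y|$, so
$y\leq x\wedge z_i$. These two elements have the same dimension, hence they
are equal.
\end{proof}

\begin{lemma}\label{L:InvMeet}
If $x$ and $y$ are $\pi$-invariant under a $\pi$-frame $Z$, then
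\[
 |x\wedge y|_\pi=p\,|x\wedge y\wedge z_1|_\pi+|x\wedge y\wedge z_0|_\pi.
\]
\end{lemma}

\begin{proof}
We compute in $L_\pi$. By Lemma~\ref{L:Faith}(iii),
$|x\wedge y|=\sum_{i=0}^p|x\wedge y\wedge z_i|$. For $i\geq1$, the
projectivity induced by $\varphi_i$ is a lattice isomorphism that preserves
dimensions. It carries $x\wedge z_1$ to $x\wedge z_i$ and $y\wedge z_1$ to
$y\wedge z_i$, so $|x\wedge y\wedge z_i|=|x\wedge y\wedge z_1|$.
\end{proof}

We can now derive a consequence of weak representability in which the lattice
no longer appears.

\begin{proposition}\label{P:Ref}
Suppose that $\xF$ is weakly representable. Let $H$ and $N$ be test groups,
let $f_0$, $f_1$, $g_0$, $g_1\in\Hom(H,N)$ with $f_0+f_1=g_0+g_1$, and let
$a$, $b$, $c\in H^+$ with $pa+c=pb$. Then there are $a'$, $b'$, $c'\in N$
such that $pa'+c'=pb'$ and
\begin{equation}\label{Eq:Ref}
 0,\ f_0(r)-g_1(r)\ \leq\ r'\ \leq\ f_0(r),\ g_0(r)
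\end{equation}
for each of the pairs $(r,r')=(a,a')$, $(b,b')$, $(c,c')$.
\end{proposition}

\begin{proof}
Put $k=pb$ and $h=f_0+f_1$, and let $\delta\colon H\to H\times H$ be the
diagonal map. Put $E=\El((k,0))\subseteq\Hom(\xF,H\times H)$. By
Lemma~\ref{L:Open}, the set
\[
 O=\setm{\pi\in\Hom(\xF,H)}{\delta\pi\in E^*}
\]
is open. It contains $\rho_k$, by Lemma~\ref{L:El} applied to
$(k,k)=(k,0)+(0,k)$. By Lemma~\ref{L:Fr} and Corollary~\ref{C:Meet},
\[
 \rho_k\in\bigl(O\cap\Fr(a,c)\cap\Fr(b,0)\bigr)^*.
\]
So we may fix $\pi\in O$, a $\pi$-frame $Z$ of type $(a,c)$ with
elements~$z_i$, and a $\pi$-frame~$Z'$ of type $(b,0)$ with elements~$z'_i$.

Let $V$ be the open set of all $\sigma\in\Hom(\xF,H\times H)$ for which $Z$
and $Z'$ are $\sigma$-frames of respective types $(\delta a,\delta c)$ and
$(\delta b,0)$. By Lemma~\ref{L:Star}(ii),
\begin{equation}\label{Eq:dpi}
 \delta\pi\in V\cap E^*\subseteq(V\cap E)^*.
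\end{equation}
For $f\in\set{f_0,g_0}$, let $U_f$ be the open set of all
$\tau\in\Hom(\xF,N)$ such that
\begin{itemize}
\item[---] $Z$ and $Z'$ are $\tau$-frames of respective types $(h(a),h(c))$
and $(h(b),0)$;
\item[---] some $x\in[u,v]$ is $\tau$-invariant under both $Z$ and $Z'$, and
satisfies
\[
 |x\wedge z_1|_\tau=f(a),\quad|x\wedge z'_1|_\tau=f(b),\quad
 |x\wedge z_0|_\tau=f(c).
\]
\end{itemize}
The map $\hat f\colon H\times H\to N$ given by $\hat f(r,s)=f(r)+(h-f)(s)$ is
a positive homomorphism, and $\hat f\delta=h$. By Lemma~\ref{L:Central},
applied to both frames, $\hat f\sigma\in U_f$ for every $\sigma\in V\cap E$.
Hence \eqref{Eq:dpi} yields $h\pi\in U_f^*$.

Thus $h\pi\in U_{f_0}^*\cap U_{g_0}^*$. By Corollary~\ref{C:Meet}, there
exists $\tau\in U_{f_0}\cap U_{g_0}$. Let $x$ and $y$ be invariant elements
witnessing $\tau\in U_{f_0}$ and $\tau\in U_{g_0}$, respectively, and put
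\[
 a'=|x\wedge y\wedge z_1|_\tau,\quad b'=|x\wedge y\wedge z'_1|_\tau,\quad
 c'=|x\wedge y\wedge z_0|_\tau.
\]
Since $|z'_0|_\tau=0$, Lemma~\ref{L:InvMeet} gives
$pa'+c'=|x\wedge y|_\tau=pb'$. Clearly $0\leq a'\leq f_0(a),g_0(a)$. By
Lemma~\ref{L:Faith}(ii),
\[
 f_0(a)+g_0(a)-a'=|(x\wedge z_1)\vee(y\wedge z_1)|_\tau\leq|z_1|_\tau
 =g_0(a)+g_1(a),
\]
that is, $f_0(a)-g_1(a)\leq a'$. The same argument applies to $b'$ and $c'$.
\end{proof}

\section{Perforation and homomorphisms without refinement}\label{S:Perf}

We now show that the conclusion of Proposition~\ref{P:Ref} fails if some
directed test group is perforated. The first step is that perforation in an
interpolation group cannot be uniformly bounded, in the following sense.

\begin{lemma}\label{L:Bounded}
Let $H$ be an interpolation group, and let $p$ and $n$ be positive integers.
Suppose that $pt\geq0$ implies $(np+1)t\geq0$, for all $t\in H$. Then
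$pt\geq0$ implies $t\geq0$, for all $t\in H$.
\end{lemma}

\begin{proof}
We first record two facts about elements of $H^+$.
\begin{itemize}
\item[(a)] If $pb\leq r+c$, then $b=b'+b''$ in $H^+$ with $pb'\leq r$ and
$b''\leq c$.
\item[(b)] If $r\propto a$ and $r\propto b$, then $r\propto c$ for some $c$
with $0\leq c\leq a,b$.
\end{itemize}
For (a), write $pb=r'+c'$ with $0\leq r'\leq r$ and $0\leq c'\leq c$. By
Lemma~\ref{L:Sort}, $b=\sum_{k\leq p}b_k$ and $r'=\sum_kkb_k$, so that
$c'=\sum_k(p-k)b_k$. Take $b'=b_p$. For (b), use Lemma~\ref{L:Sort} to write
$a=\sum_ka_k$ and $r=\sum_kka_k$. The element $a'=\sum_{k\geq1}a_k$ satisfies
$a'\leq a,r$ and $r\propto a'$. Then $a'\propto b$, and the same construction
gives $c\leq b,a'$ with $a'\propto c$.

\begin{claim}
If $t\in H$ and $pt\geq0$, then there is $a\in H^+$ with
$pa\leq pt\propto a$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $r=pt$ and $I=\idl{r}$. By assumption $t\geq-nr$, and so
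$t=r-(p-1)t\leq r+(p-1)nr$. Thus $t\in I$.

Put $A=\setm{a\in H^+}{pa\leq r}$. For $a$, $b\in A$, apply (a) to
$pb\leq(r-pa)+pa$. We obtain $b'\geq0$ such that $a+b'\in A$ and
$a,b\propto a+b'$. So $J=\bigcup_{a\in A}\idl{a}$ is a directed union of
ideals, and it is an ideal of $I$. We must prove that $r\in J$.

Suppose not. Let $M$ be maximal among the ideals of $I$ that contain $J$ and
omit~$r$. Denote by a bar the passage to the interpolation group $I/M$. Every
nonzero positive element of $I/M$ is an order-unit, so by (b), any two of
them have a nonzero positive lower bound.

We look for $\bar b>0$ with $p\bar b\leq\bar r$. If $I/M$ has a minimal
nonzero positive element, then by Riesz decomposition all positive elements
are multiples of it. In that case $I/M\cong\ZZ$, and we take
$\bar b=\bar t$. Otherwise, each $x>0$ in $I/M$ is a sum of two nonzero
positive elements, so $x\geq2y$ for some $y>0$. Iterating this from~$\bar r$,
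we again find~$\bar b$.

Lift $\bar b$ to $b\in I^+\setminus M$. Then $pb\leq r+c$ for some
$c\in M^+$. By (a), $b=b'+b''$ with $b'\in A\subseteq M$ and
$0\leq b''\leq c$. Hence $b\in M$, a contradiction.
\end{proof}

Now let $pt\geq0$, and put $m=np$ and $t_0=t$. Using the Claim repeatedly,
choose $a_1,\dots,a_m\in H^+$ and $t_i=t_{i-1}-a_i$ such that
$pa_i\leq pt_{i-1}\propto a_i$. Then $pt_0\geq pt_1\geq\dots\geq pt_m\geq0$,
so $pt_m\propto a_i$ for all $i$. By (b), there is $c$ with
$0\leq c\leq a_1,\dots,a_m$ and $pt_m\propto c$. By Lemma~\ref{L:Sort}, we
can write $c=\sum_kc_k$ and $pt_m=\sum_kkc_k$ with all $c_k\geq0$. Put
\[
 a=\sum_k\lfloor k/p\rfloor c_k\quad\text{and}\quad t'=t_m-a.
\]
Then $0\leq pt'\leq pc$. By assumption, $t'\geq-npt'\geq-mc$. Therefore
\[
 t=t'+a+a_1+\dots+a_m\geq-mc+mc=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:Impure}
Suppose that some directed test group is not a dimension group. Then there
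are a test group $H$, a prime $p$, and $a$, $b$, $c\in H^+$ such that
$pa+c=pb$ and $b-a\notin\idl{c}$.
\end{corollary}

\begin{proof}
Let $H_0$ be the given group. As $H_0$ is perforated, there is a prime $p$
for which the conclusion of Lemma~\ref{L:Bounded} fails in $H_0$. So for each
$n\geq1$ there is $t_n\in H_0$ with $pt_n\geq0$ and $t_n+npt_n\ngeq0$. Let
$H=\prod_{n\geq1}H_0$, and put $t=(t_n)_{n\geq1}$ and $c=pt$. Then $c\geq0$,
while $t+nc\ngeq0$ for every $n\geq1$, so $t\notin\idl{c}$. Since $H$ is
directed, $t=b-a$ for some $a$, $b\in H^+$.
\end{proof}

\begin{lemma}\label{L:Twist}
Let $H$, $p$, $a$, $b$, $c$ be as in Corollary~\textup{\ref{C:Impure}}. Then
there are a test group~$N$ and $f_0$, $f_1$, $g_0$, $g_1\in\Hom(H,N)$, with
$f_0+f_1=g_0+g_1$, for which the conclusion of
Proposition~\textup{\ref{P:Ref}} fails.
\end{lemma}

\begin{proof}
Put $J=\idl{c}$ and $D=(H/J)\otimes\QQ$, and let $s\colon H\to D$ be the
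canonical map. If $r\in H^+$ and $s(r)=0$, then a positive multiple of $r$
lies in $J$, so $r\in J$. It follows that the rational cone generated by
$s[H^+]$ meets its negative only in zero. By Zorn's lemma, it extends to the
positive cone of a total ordering of the vector space $D$. For this ordering,
\begin{equation}\label{Eq:s}
 s[J]=\set{0}\quad\text{and}\quad s(r)>0\text{ for all }r\in H^+\setminus J.
\end{equation}

Let $T=D\times\QQ$, ordered lexicographically, and identify $D$ with
$D\times\set{0}$. Put $T_0=D\times\ZZ_{(p)}$, where $\ZZ_{(p)}$ is the group
of rationals with denominator prime to $p$. Strictly between any two distinct
elements of $T$, there are elements of every coset of~$T_0$. The group
$T/T_0$ is divisible and has an element of order $p$. The class of $b-a$ has
order $p$ in $H/J$. Hence there is a group homomorphism
$\chi\colon H\to T/T_0$ with
\[
 \chi[J]=\set{0}\quad\text{and}\quad\chi(a)\neq\chi(b).
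\]

We write the elements of $H^4$ as matrices $x=(x_{ij})_{i,j\in\set{0,1}}$,
and we put
\[
 N=\setm{(x,\alpha)\in H^4\times T}
 {\alpha+T_0=\chi(x_{00}-x_{01}-x_{10}+x_{11})}.
\]
We declare that $(x,\alpha)\geq0$ if
\[
 x\geq0\quad\text{and}\quad
 \bigl(\text{either }\alpha>0,\text{ or }\alpha=0\text{ and }x\in J^4\bigr).
\]
By \eqref{Eq:s}, this is the order induced by the group embedding
\[
 (x,\alpha)\mapsto\Bigl(x,\bigl(\alpha,-\textstyle\sum_{i,j}s(x_{ij})\bigr)\Bigr)
\]
of $N$ into $H^4\times T'$, where $T'$ is the lexicographic product of $T$
and $D$. Since $T'$ is totally ordered, Lemma~\ref{L:Farkas} shows that
$N\in\cQ$.

To verify interpolation, let $(x^k,\alpha_k)\leq(y^l,\beta_l)$ in $N$, for
$k$, $l\in\set{0,1}$. We may assume that $\alpha_1\leq\alpha_0$ and
$\beta_0\leq\beta_1$. Choose $z\in H^4$ with $x^0,x^1\leq z\leq y^0,y^1$. If
$\alpha_0<\beta_0$, choose $\gamma$ with $\alpha_0<\gamma<\beta_0$ and
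$(z,\gamma)\in N$; this element is an interpolant. Now suppose that
$\alpha_0=\beta_0$, and call this value $\gamma$. Whenever $\alpha_k=\gamma$,
we have $y^0-x^k\in J^4$, so $z-x^k\in J^4$ by convexity. Whenever
$\beta_l=\gamma$, we have $y^l-x^0\in J^4$, so $y^l-z\in J^4$. In particular
$z-x^0\in J^4$, so $(z,\gamma)$ belongs to $N$, and it is again an
interpolant. Thus $N$ is a test group.

For $r\in H$, put
\begin{align*}
 f_0(r)&=\left(\begin{pmatrix}r&r\\0&0\end{pmatrix},s(r)\right),&
 f_1(r)&=\left(\begin{pmatrix}0&0\\r&r\end{pmatrix},s(r)\right),\\
 g_0(r)&=\left(\begin{pmatrix}r&0\\r&0\end{pmatrix},s(r)\right),&
 g_1(r)&=\left(\begin{pmatrix}0&r\\0&r\end{pmatrix},s(r)\right).
\end{align*}
These elements belong to $N$, because $s(r)\in T_0$ and the alternating sums
vanish. The four maps are positive homomorphisms by \eqref{Eq:s}, and
$f_0+f_1=g_0+g_1$.

Suppose that $a'$, $b'$, $c'$ satisfy the conclusion of
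Proposition~\ref{P:Ref}. For each of the three pairs $(r,r')$, comparing
coordinates in \eqref{Eq:Ref} gives
\[
 r'=\left(\begin{pmatrix}r&0\\0&0\end{pmatrix},\alpha_r\right),
 \quad\text{where }0\leq\alpha_r\leq s(r)\text{ and }\alpha_r+T_0=\chi(r).
\]
As $s(c)=0$, we get $\alpha_c=0$. So $pa'+c'=pb'$ yields
$p\alpha_a=p\alpha_b$, whence $\alpha_a=\alpha_b$. Therefore
$\chi(a)=\chi(b)$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{S:Main}

\begin{theorem}\label{T:Main}
Let $\cQ$ be a quasivariety containing a directed interpolation group that is
not a dimension group, and let $\kappa$ be an uncountable cardinal. Then
$\xF_{\cQ}(\kappa)$ is an interpolation group with order-unit, of cardinality
$\kappa$, which belongs to $\cQ$ and is not weakly representable.
\end{theorem}

\begin{proof}
The given group has a nonzero positive element, which generates an ordered
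subgroup isomorphic to $\ZZ$. So $\ZZ\in\cQ$, and
Sections~\ref{S:Free}--\ref{S:Perf} apply. The group $\xF_{\cQ}(\kappa)$
belongs to $\cQ$ by definition, and by Lemma~\ref{L:FBasic} it is an
interpolation group with order-unit and with $\kappa$ elements. If it were
weakly representable, then Proposition~\ref{P:Ref} would apply to the data
provided by Corollary~\ref{C:Impure} and Lemma~\ref{L:Twist}, which is
impossible.
\end{proof}

The main theorem follows by taking for $\cQ$ the class defined by all
quasi-identities of $H$, and applying Lemma~\ref{L:WRep}. One choice of $H$
gives the following counterexample to the problem posed in \cite{WIndex}.

\begin{corollary}\label{C:TorsFree}
There is a torsion-free interpolation group $G$ with order-unit, of
cardinality $\aleph_1$, with the following properties.
\begin{enumerate}
\item[(i)] If $m$ is a positive integer and $mx\geq0$ in $G$, then
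$2x\geq0$. If in addition $m$ is odd, then $x\geq0$.
\item[(ii)] The cancellative conical refinement monoid $G^+$ is not
isomorphic to $\Dim L$ for any lattice $L$.
\item[(iii)] $G$ is not isomorphic to $K_0(R)$ for any von~Neumann regular
ring $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $H=\QQ\times\ZZ$, where $(q,n)\geq0$ if either $q>0$, or $q=0$ and $n$ is
even and nonnegative. This group is directed and torsion-free, and it
satisfies (i). The element $t=(0,1)$ satisfies $2t\geq0$ and $t\ngeq0$.

To verify interpolation, let $x_0,x_1\leq y_0,y_1$ in $H$. Let $q$ be the
largest first coordinate of the $x_i$, and let $q'$ be the least first
coordinate of the $y_j$. If $q<q'$, then $((q+q')/2,0)$ is an interpolant. If
$q=q'$, then the $x_i$ with first coordinate $q$ lie below a common element
with first coordinate $q$. So their second coordinates have the same parity,
they are comparable, and the largest of them is an interpolant.

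Both torsion-freeness and (i) are expressed by quasi-identities, so the main
theorem applied to $H$ gives the result.
\end{proof}

\begin{corollary}\label{C:Class}
Let $\cQ$ be a quasivariety containing $\ZZ$, and let $\kappa$ be an
uncountable cardinal. Denote by $\mathcal{C}$ the class of all interpolation
groups with order-unit that belong to $\cQ$ and have at most $\kappa$
elements. Then the following are equivalent.
\begin{enumerate}
\item[(i)] For each $G\in\mathcal{C}$, some lattice $L$ satisfies
$\Dim L\cong G^+$.
\item[(ii)] For each $G\in\mathcal{C}$, some complemented modular lattice $L$
satisfies $\Dim L\cong G^+$.
\item[(iii)] For each $G\in\mathcal{C}$, some von~Neumann regular ring $R$
satisfies $K_0(R)\cong G$.
\item[(iv)] For each $G\in\mathcal{C}$, some locally matricial algebra $R$
satisfies $K_0(R)\cong G$.
\item[(v)] $\kappa=\aleph_1$, and every directed interpolation group in $\cQ$
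is a dimension group.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (v)$\Rightarrow$(iv) is \cite[Theorem~1.5]{GoHa}. A locally
matricial algebra $R$ is regular and satisfies $V(R)\cong K_0(R)^+$. So (iv)
implies (iii) and, by \eqref{Eq:VR}, also (ii). Trivially (ii) implies (i).

Suppose that (v) fails. If $\cQ$ contains a directed interpolation group that
is not a dimension group, then (i) and (iii) fail by Theorem~\ref{T:Main} and
Lemma~\ref{L:WRep}. Otherwise $\kappa\geq\aleph_2$. By Lemma~\ref{L:Farkas},
the class $\mathcal{C}$ then contains the dimension groups with order-unit, of
cardinality $\aleph_2$, constructed in \cite{WIndex} and \cite{NonMeas}. The
first one violates (i), and the second one violates (iii).
\end{proof}

The proof of Theorem~\ref{T:Main} depends on the many positive homomorphisms
from $\xF_{\cQ}(\kappa)$ to $\ZZ$. It therefore does not settle the following
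question.

\begin{problem}
Is there a simple interpolation group of cardinality $\aleph_1$ whose
positive cone is not the dimension monoid of any lattice?
\end{problem}

\end{document}
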